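# An energy proof of the gradient estimates for Stokes systems with piecewise DMO coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Dong and Xu proved that solutions of Stokes systems with piecewise Dini mean oscillation coefficients and $C^{1,\mathrm{Dini}}$ interfaces have locally bounded, piecewise continuous gradient and pressure. We give a short, self-contained proof. It covers $W^{1,1}$ solutions, gives the same Hölder exponent, and yields estimates independent of the distance between the interfaces. The idea is to measure Campanato's excess in a negative norm, after which $L^2$ estimates suffice.

## 1. The theorem and what is new

Let $d\ge2$, let $\mathbb M=\mathbb R^{d\times d}$, and fix $\nu\in(0,1)$. Let $\mathcal A$ be the compact convex set of linear maps $A:\mathbb M\to\mathbb M$ such that $|A\xi|\le\nu^{-1}|\xi|$ and $A\xi:\xi\ge\nu|\xi|^2$. In a bounded domain $\mathcal D\subset\mathbb R^d$ we consider
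$$\operatorname{div}(A\,Du+pI-f)=0,\qquad \operatorname{div}u=g. \tag{1}$$
Here $A:\mathcal D\to\mathcal A$ is measurable and $H:=(f,g)$ is bounded. Divergence and curl act on rows. We write $(F)_B$ for the mean of $F$ over $B$. A *Dini function* is a nondecreasing $\omega\ge0$ with $\int_0^1\omega(t)\,dt/t<\infty$.

The hypotheses are those of [CDX].

**Interfaces.** We are given domains $U_1,\dots,U_{M-1}\subset\mathcal D$. For any two of them, either the closures are disjoint or one contains the closure of the other. There are $R_0\in(0,1]$ and a Dini function $\varrho_0$ with the following property. For each $x\in\Gamma_i:=\partial U_i$, in suitable orthonormal coordinates,
$$U_i\cap B_{R_0}(x)=\{z\in B_{R_0}(x):z_d>\chi(z')\},$$
where $\nabla\chi(x')=0$ and $\nabla\chi$ has modulus of continuity $\varrho_0$ at distances up to $R_0$. The *phases* are
$$\mathcal D_i=U_i\setminus\bigcup_{U_j\subsetneq U_i}\overline{U_j}\quad(i<M),\qquad \mathcal D_M=\mathcal D\setminus\bigcup_j\overline{U_j}.$$

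**Piecewise Dini mean oscillation.** For $F=A$ and $F=H$ there is a Dini function $\omega_F$ such that $(|F-\hat F|)_B\le\omega_F(r)$ for every ball $B\subset\mathcal D$ of radius $r\le1$. Here $\hat F=(F)_{B\cap\mathcal D_i}$ on $B\cap\mathcal D_i$.

The geometry enters through the function
$$\varrho(r)=\inf_{0<s\le R_0}\big(r/s+\varrho_0(s)\big).$$
It is concave and nondecreasing, with $\varrho(0)=0$. Taking $s=R_0\sqrt r$ shows that it is a Dini function.

**Theorem.** *Let $(u,p)\in W^{1,1}(\mathcal D)^d\times L^1(\mathcal D)$ be a weak solution of (1).*

**(a)** *$Du$ and $p$ are locally bounded. Their restrictions to each $\mathcal D_i$ extend continuously to $\overline{\mathcal D_i}\cap\mathcal D$.*

**(b)** *Suppose that $\gamma_0\in(0,1)$ and that, for $r\le R_0$,*
$$\varrho_0(r)\le Kr^{\gamma_0/(1-\gamma_0)},\qquad\omega_A(r)+\omega_H(r)\le Kr^{\gamma_0}.$$
*Then $Du,p\in C^{\gamma_0}(\overline{\mathcal D_i}\cap\mathcal D')$ for every $i$ and every $\mathcal D'\Subset\mathcal D$.*

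**(c)** *Let $\gamma\in(0,1)$, and let $B=B_{5R}(x_0)\subset\mathcal D$ with $\varrho(10R)\le1/8$. Put*
$$\mathcal N=(|Du|+|p|)_B+\|H\|_{L^\infty(B)}+\int_0^R\omega_H(t)\frac{dt}t,$$
$$\Phi(r)=\mathcal N\Big(\frac rR\Big)^\gamma+\int_0^R\min\Big\{1,\frac rt\Big\}^\gamma\big(\mathcal N\omega_A+\mathcal N\varrho+\omega_H\big)(t)\frac{dt}t .$$
*There is a continuous unit vector field $n$ on $B$, normal to the interfaces, such that, with*
$$V=Du\,(I-n\otimes n)+(A\,Du+pI-f)\,n\otimes n,$$
*we have for almost all $x,y\in B_R(x_0)$*
$$|Du(x)|+|p(x)|\le C\mathcal N,\qquad |V(x)-V(y)|\le C\Phi(|x-y|),$$
$$|(Du,p)(x)-(Du,p)(y)|\le C\big(\Phi(|x-y|)+\mathcal N|A(x)-A(y)|+|H(x)-H(y)|\big).$$
*The constant $C$ depends only on $d,\nu,M,\gamma$ and a bound for $\int_0^R(\omega_A+\varrho)\,dt/t$. In particular, it does not depend on the distance between the interfaces.*

### Previous work

Estimates independent of the distance between interfaces were proved for piecewise Hölder coefficients by Li and Vogelius [LV] for equations, and by Li and Nirenberg [LN] for elliptic systems. For $C^{1,\theta}$ interfaces, the $L^2$ arguments of [LN] and of Kim and Shin [KS] reach the exponent $\theta/(2+2\theta)$. Dong and Xu [DX] reached $\theta/(1+\theta)$ and treated piecewise Dini mean oscillation, using the weak type $(1,1)$ method of Dong and S. Kim [DK1].

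The theorem above is due to Choi, Dong and Xu [CDX]. For $W^{1,q}$ solutions with $q>1$, parts (a) and (b) are their main theorem (Theorem 2.3 in the arXiv version). They deduce the case $q=1$ afterwards, and estimates of type (c) appear in their proof. They also derive a Navier–Stokes version by a separate bootstrap, which I do not revisit. I know of no other proof of the theorem. The later paper [DLX] on higher regularity quotes it and again uses weak type estimates.

The proof in [CDX] has three main components:

1. It iterates $L^{1/2}$ mean oscillations, using the weak type $(1,1)$ estimate for laminated Stokes systems from [CD].
2. It compares nearby points through a case analysis and changes of coordinates.
3. Both steps assume that $(Du,p)$ is bounded. This assumption is removed using the $W^{1,q}$ theory of [DK2], piecewise mollification, flattening, and a fixed point argument with partial Schauder estimates.

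### What is new

The contribution of this paper is the proof, which needs none of these three components. Beyond calculus and mollification, it uses only the theorems of Plancherel and Lax–Milgram and Lebesgue's differentiation theorem.

Here is the mechanism. Suppose that $A$ is within $\delta$, in $L^1$, of a laminate $\bar A$. Let $Y$ be the difference between the solution and a one-dimensional solution for $\bar A$, and let $E$ be its size in a negative norm. The energy estimate gives only $\|Y\|_2\lesssim E+\sqrt\delta$, and $\sqrt\delta$ need not be summable over scales. But in the negative norm, freezing the coefficients costs only
$$\|(A-\bar A)Y\|_1\lesssim\sqrt\delta\,(E+\sqrt\delta)=\sqrt\delta\,E+\delta .$$
The first term is absorbed and the second is summable. No bound on $\|Du\|_\infty$ is needed, so the iteration runs at a single point and applies directly to energy solutions.

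Several ingredients are borrowed ideas, all reproved here.

- Tangential differentiation for laminates comes from [CKV, LN].
- The comparison of normals of non-crossing interfaces comes from [LV, DX]. A continuous normal field is used in [KS, DLX].
- The duality step for $W^{1,1}$ solutions is a variant of Brezis's argument [B].
- A defect of volume $\delta$ has an effect of order $\sqrt\delta$ in the energy norm but of order $\delta$ at a distance. This is familiar from small-volume asymptotics [CV].

## 2. Fields and a weak norm

In Sections 2–4, $C$ depends only on $d$, $\nu$ and the fixed exponent $\gamma$, unless a subscript indicates more. Coefficients given on a ball are extended by the identity.

As is customary in the theory of composites, we separate the differential constraints from the constitutive law. A *field* is a locally integrable function $Z=(\xi,\sigma,p)$, with values in $\mathbb M\times\mathbb M\times\mathbb R$, such that
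$$\operatorname{curl}\xi=0,\qquad\operatorname{div}\sigma=0.$$
For $A\in\mathcal A$ and a unit vector $n$, define the pointwise linear maps
$$L_AZ=(A\xi+pI-\sigma,\ \operatorname{tr}\xi),\qquad \Pi_nZ=\xi(I-n\otimes n)+\sigma\,n\otimes n .$$
A solution of (1) gives a field $Z=(Du,\ A\,Du+pI-f,\ p)$ with $L_AZ=H$.

The map $Z\mapsto(L_AZ,\Pi_nZ)$ is an isomorphism between spaces of dimension $2d^2+1$. Indeed, $\Pi_nZ=0$ gives $\sigma n=0$ and $\xi=\xi n\otimes n$, so $\sigma:\xi=0$. If also $L_AZ=0$, then $A\xi:\xi=\sigma:\xi=0$. Hence $\xi=0$ and $\sigma=pI$, and $\sigma n=0$ forces $p=0$. By compactness in $(A,n)$,
$$|Z|\le C(|L_AZ|+|\Pi_nZ|). \tag{2}$$

These notions are invariant under orthogonal changes of basis. If $n=e_d$, the columns of $\Pi_nZ$ are $\xi e_j$ for $j<d$, and $\sigma e_d$. For a field,
$$D_d(\xi e_j)=D_j(\xi e_d),\qquad D_d(\sigma e_d)=-\sum_{j<d}D_j(\sigma e_j). \tag{3}$$
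Thus the normal derivative of $\Pi_nZ$ is a combination of tangential derivatives of $Z$. Also, *a bounded function $Z$ of $x\cdot n$ alone is a field whenever $\Pi_nZ$ is constant.*

Put $m=d+1$. For a ball $B$ of radius $r$, call a vector-valued $\psi\in C_c^\infty(B)$ *admissible* if $r^j|D^j\psi|\le1$ for $0\le j\le m$. Define
$$[Z]_B=\sup\{(Z\cdot\psi)_B:\ \psi\text{ admissible}\}.$$
For a ball $B'\subset B$ of radius $r'$ and a constant $c$,
$$[Z]_B\le(|Z|)_B,\qquad [Z]_{B'}\le(r/r')^{d+m}[Z]_B,\qquad |c|\le C[c]_B. \tag{4}$$
Consequently, at every Lebesgue point $x$ of $Z$,
$$|Z(x)|\le C\liminf_{r\to0}\,[Z]_{B_r(x)}. \tag{5}$$

## 3. Three $L^2$ lemmas

**Lemma 1 (solvability and duality).** *Let $A:\mathbb R^d\to\mathcal A$ be measurable. For each $H\in L^2(\mathbb R^d)$ there is a unique field $S_AH\in L^2(\mathbb R^d)$ with $L_AS_AH=H$, and $\|S_AH\|_2\le C\|H\|_2$. For $\psi=(\psi_1,\psi_2,\psi_3)\in L^2$, put*
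$$\psi^A=(\psi_1+A^T\psi_2,\ \psi_3+\operatorname{tr}\psi_2).$$
*Then*
$$\Big|\int S_AH\cdot\psi\Big|\le\int|H|\,\big(|S_{A^T}\psi^A|+|\psi|\big). \tag{6}$$

*Proof.* In Fourier variables, let $\Theta(k)=k\otimes k/|k|^2$. The curl-free functions in $L^2(\mathbb R^d;\mathbb M)$ form the closed space $\mathcal G=\{\hat\xi=\hat\xi\Theta\}$, and the divergence-free ones form $\mathcal G^\perp$. The formula $\widehat{Jg}=\hat g\Theta$ defines an isometry $J:L^2\to\mathcal G$ with $\operatorname{tr}Jg=g$. Let $\mathcal G_0$ consist of the trace-free elements of $\mathcal G$.

Write $H=(f,g)$. By Lax–Milgram there is $\xi\in Jg+\mathcal G_0$ with $A\xi-f\perp\mathcal G_0$ and $\|\xi\|_2\le C\|H\|_2$. Put $p=-J^*(A\xi-f)$ and $\sigma=A\xi+pI-f$. For $\eta\in\mathcal G$,
$$\int\sigma:\eta=\int(A\xi-f):(\eta-J\operatorname{tr}\eta)=0 .$$
So $Z=(\xi,\sigma,p)$ is the required field. If an $L^2$ field has $L_AZ=0$, then $\int A\xi:\xi=\int\sigma:\xi=0$. Thus $\xi=0$ and $\nabla p=0$, so $Z=0$. This proves uniqueness.

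Finally let $(\xi^*,\sigma^*,p^*)=S_{A^T}\psi^A$. Pointwise,
$$Z\cdot\psi=(\xi,p)\cdot\psi^A-f:\psi_2=f:(\xi^*-\psi_2)+gp^*+\sigma:\xi^*-\xi:\sigma^*.$$
The last two terms integrate to zero, which gives (6). ∎

**Lemma 2 (Caccioppoli inequality).** *For any measurable $A$ with values in $\mathcal A$ and any field $Z\in L^2(B_r)$,*
$$(|Z|^2)_{B_{r/2}}^{1/2}\le C[Z]_{B_r}+C(|L_AZ|^2)_{B_r}^{1/2}.$$

*Proof.* Let $r=1$. For $j\ge1$ put $t_j=1-2^{-j}$ and $X_j=\|Z\|_{L^2(B_{t_j})}$. Take $\zeta\in C_c^\infty(B_{t_{j+1}})$ with $\zeta=1$ on $B_{t_j}$ and $|D^i\zeta|\le C2^{ij}$ for $0\le i\le m$.

Write $\zeta Z=Y+W$, where $Y$ is the orthogonal projection of $\zeta Z$ onto the fields in $L^2(\mathbb R^d)$. Lemma 1 gives $\|Y\|_2\le C\|L_AY\|_2$, so
$$X_j\le\|\zeta Z\|_2\le C\|L_AZ\|_{L^2(B_1)}+C\|W\|_2 .$$
Explicitly, $\hat W=\big(\widehat{\zeta\xi}(I-\Theta),\ \widehat{\zeta\sigma}\,\Theta,\ 0\big)$. Since $Z$ is a field,
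$$\||k|\hat W\|_2\le C\|\operatorname{curl}(\zeta\xi)\|_2+C\|\operatorname{div}(\zeta\sigma)\|_2\le C2^jX_{j+1}.$$
Let $\lambda\ge2^j$. For $|k|\le\lambda$, testing $Z$ against $\zeta e^{-ik\cdot x}$ gives $|\hat W(k)|\le|\widehat{\zeta Z}(k)|\le C\lambda^m[Z]_{B_1}$. Splitting the frequencies at $|k|=\lambda$, we get
$$\|W\|_2\le C\lambda^{m+d}[Z]_{B_1}+C2^j\lambda^{-1}X_{j+1}.$$
Take $\lambda$ to be a sufficiently large constant times $2^j$. Then
$$X_j\le 2^{-(m+d+1)}X_{j+1}+C2^{(m+d)j}\big([Z]_{B_1}+\|L_AZ\|_{L^2(B_1)}\big).$$
The sequence $X_j$ is bounded, so iterating this inequality gives the required bound for $X_1$. ∎

**Lemma 3 (laminates).** *Let $\bar A:\mathbb R^d\to\mathcal A$ be a measurable function of $x\cdot n$.*

*(i) If $Z\in L^2(B_{1/2})$ is a field with $L_{\bar A}Z=0$, then $V=\Pi_nZ$ is Lipschitz in $B_{1/8}$, and $|V|+|DV|\le C[Z]_{B_{1/2}}$ there.*

*(ii) If $F\in L^2$ vanishes outside $B_1$, then $[S_{\bar A}F]_{B_1}\le C\|F\|_1$.*

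*Proof.* Let $n=e_d$, and let $D'$ denote derivatives in $x_1,\dots,x_{d-1}$. We claim that if $s<t$ and $Z\in L^2(B_t)$ is a field with $L_{\bar A}Z=H$, then $V=\Pi_nZ$ satisfies
$$\|Z\|_{L^\infty(B_s)}+\|DV\|_{L^\infty(B_s)}\le C_{s,t}X,\qquad X:=\|Z\|_{L^2(B_t)}+\sum_{j=0}^m\|(D')^jH\|_{L^\infty(B_t)}. \tag{7}$$
By scaling and covering, it suffices to take $t=1$ and to prove the bound on a fixed cube $Q\Subset B_{1/4}$ centred at $0$. Mollification in $x'$ commutes with $L_{\bar A}$, so we may assume that all tangential derivatives of $Z$ lie in $L^2(B_{1/2})$.

For $j\le m$, the derivative $(D')^jZ$ is a field with data $(D')^jH$. Integration by parts gives $[(D')^jZ]_{B_{1/2}}\le CX$. Lemma 2 therefore gives $\|(D')^jZ\|_{L^2(B_{1/4})}\le CX$. By (3), the same bound holds for $D_d(D')^jV$ when $j\le d$.

The fundamental theorem of calculus, applied in each variable, gives
$$\|v\|_{L^\infty(Q)}\le C\sum_{\alpha\in\{0,1\}^d}\|D^\alpha v\|_{L^1(Q)}.$$
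Hence $|V|+|D'V|\le CX$ in $Q$. Now (2) bounds $Z$ and $D'Z$, and then (3) bounds $D_dV$. This proves (7).

Part (i) follows from (7) with $(s,t)=(1/8,1/4)$ and Lemma 2.

For (ii), let $\psi$ be admissible for $B_1$. The tangential derivatives of $\psi^{\bar A}$ up to order $m$ are bounded by $C$. Lemma 1 and (7), applied to $\bar A^T$, give $|S_{\bar A^T}\psi^{\bar A}|\le C$ in $B_1$. Now use (6). ∎

## 4. The iteration

Say that $(A,H)$ is *$\delta$-laminar in a ball $B$, in direction $n$*, if $|H|\le1$ in $B$ and there are measurable functions $\bar A,\bar H$ of $x\cdot n$ such that
$$\bar A\in\mathcal A,\qquad|\bar H|\le1,\qquad(|A-\bar A|+|H-\bar H|)_B\le\delta .$$
For $a\in\mathbb M$, define a function $Z_a$ pointwise by
$$L_AZ_a=H,\qquad\Pi_nZ_a=a.$$
It need not be a field. By (2), $|Z_a|\le C(1+|a|)$.

**Lemma 4 (one step).** *There are $\kappa\in(0,1/8]$ with $\kappa^\gamma\le1/2$, and $C_0\ge1$, depending only on $d,\nu,\gamma$, with the following property. Let $(A,H)$ be $\delta$-laminar in $B_r$ in direction $n$, and let $Z\in L^2(B_r)$ be a field with $L_AZ=H$. Given $a\in\mathbb M$, put $E=[Z-Z_a]_{B_r}$ and $b=1+|a|$. Then there is $a'\in\mathbb M$ with*
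$$|a'-a|\le C_0(E+\delta b),\qquad [Z-Z_{a'}]_{B_{\kappa r}}\le\kappa^\gamma E+C_0\delta(b+E).$$

*Proof.* Let $r=1$ and $\beta=|A-\bar A|+|H-\bar H|$. Since $\beta\le C$, we may assume $\delta\le C$, and we have
$$\|\beta\|_{L^1(B_1)}\le C\delta,\qquad\|\beta\|_{L^2(B_1)}\le C\sqrt\delta .$$
Define $P_a$ by $L_{\bar A}P_a=\bar H$ and $\Pi_nP_a=a$. It depends only on $x\cdot n$, so it is a field. By (2),
$$|Z_a-P_a|\le C|L_A(Z_a-P_a)|\le C\beta(1+|a|). \tag{8}$$
Thus the field $Y=Z-P_a$ satisfies $|L_AY|\le C\beta b$ and $[Y]_{B_1}\le E+C\delta b$. Lemma 2 gives
$$\|Y\|_{L^2(B_{1/2})}\le C(E+\sqrt\delta\,b).$$
Let $F=1_{B_{1/2}}L_{\bar A}Y$. Then $|F|\le C\beta(b+|Y|)$, and the Cauchy–Schwarz inequality gives the key estimate
$$\|F\|_1\le C\eta,\qquad\eta:=\delta b+\sqrt\delta\,E .$$

Split $Y=Y_0+Y_1$ with $Y_1=S_{\bar A}F$. By Lemma 3(ii), $[Y_1]_{B_1}\le C\eta$. Hence $[Y_0]_{B_{1/2}}\le C(E+\eta)$. Since $L_{\bar A}Y_0=0$ in $B_{1/2}$, Lemma 3(i) shows that $V=\Pi_nY_0$ satisfies
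$$|V|+|DV|\le C(E+\eta)\le C(E+\delta b)\quad\text{in }B_{1/8}.$$
Put $a'=a+V(0)$. This gives the first assertion, and also $1+|a'|\le C(b+E)$.

The function $W=P_a+Y_0-P_{a'}$ satisfies $L_{\bar A}W=0$ and $\Pi_nW=V-V(0)$ in $B_{1/8}$. By (2), $|W|\le C\kappa(E+\delta b)$ in $B_\kappa$, for any $\kappa\le1/8$. Now
$$Z-Z_{a'}=W+Y_1+(P_{a'}-Z_{a'}),$$
so (4) and (8) give
$$[Z-Z_{a'}]_{B_\kappa}\le C_1\kappa E+C_\kappa\sqrt\delta\,E+C_\kappa\delta(b+E),$$
where $C_1$ does not depend on $\kappa$. Use $C_\kappa\sqrt\delta\le\kappa+C_\kappa^2\delta/\kappa$, and fix $\kappa$ so small that $(C_1+1)\kappa\le\kappa^\gamma\le1/2$. ∎

Let $\omega$ be a Dini function with $\int_0^1\omega\,dt/t\le\Lambda$, and put
$$\mu(r)=r^\gamma+\int_0^1\min\{1,r/t\}^\gamma\,\omega(t)\frac{dt}t .$$
By dominated convergence, $\mu(r)\to0$ as $r\to0$. Say that $(A,H)$ is *$\omega$-laminar at $x$, in direction $n$*, if it is $\omega(r)$-laminar in $B_r(x)$ in that direction for all $r\le1$.

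**Proposition 5 (regularity at one point).** *Let $(A,H)$ be $\omega$-laminar at $x$ in direction $n$. Let $Z\in L^2(B_1(x))$ be a field with $L_AZ=H$, and suppose that $x$ is a Lebesgue point of $Z$. Then for $0<r\le1$,*
$$|Z(x)|+[Z]_{B_r(x)}+\frac{[\Pi_nZ-\Pi_nZ(x)]_{B_r(x)}}{\mu(r)}\le C_\Lambda\big(1+[Z]_{B_1(x)}\big).$$

*Proof.* Let $x=0$. For $k\ge1$ put $\delta_k=\omega(\kappa^k)$, so that $\delta_k\le\int_{\kappa^k}^{\kappa^{k-1}}\omega\,dt/t$. Starting from $a_1=0$, apply Lemma 4 repeatedly to obtain matrices $a_k$. Put
$$E_k=[Z-Z_{a_k}]_{B_{\kappa^k}},\qquad h_k=1+|a_k|+2C_0E_k .$$
Then
$$|a_{k+1}-a_k|\le C_0(E_k+\delta_kh_k),\qquad E_{k+1}\le\kappa^\gamma E_k+C_0\delta_kh_k. \tag{9}$$
Since $\kappa^\gamma\le1/2$, these inequalities give $h_{k+1}\le(1+3C_0^2\delta_k)h_k$. As $\sum\delta_k\le\Lambda$,
$$h_k\le h:=Ce^{3C_0^2\Lambda}\big(1+[Z]_{B_1}\big)\quad\text{for all }k .$$
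In particular, $[Z]_{B_{\kappa^k}}\le E_k+C(1+|a_k|)\le Ch$.

The second inequality in (9) now gives $E_k\le Ch\big(\kappa^{\gamma k}+\sum_{j<k}\kappa^{\gamma(k-j)}\delta_j\big)$. Summing,
$$\sum_{i\ge k}(E_i+h\delta_i)\le Ch\Big(\kappa^{\gamma k}+\sum_{j\ge1}\min\{1,\kappa^{k-j}\}^\gamma\delta_j\Big)\le Ch\,\mu(\kappa^k).$$
By the first inequality in (9), $a_k$ converges to some $a$ with $|a|\le h$, and
$$[\Pi_nZ-a]_{B_{\kappa^k}}\le CE_k+|a_k-a|\le Ch\,\mu(\kappa^k).$$
By (5), $|Z(0)|\le Ch$ and $a=\Pi_nZ(0)$. Intermediate radii $r\le\kappa$ are covered by (4). For $r>\kappa$ the assertion follows from (4) and $\mu(r)\ge\kappa$. ∎

Applied to the adjoint system, this proposition removes the $L^2$ assumption.

**Corollary 6.** *Let $(A,H)$ be $\omega$-laminar at every $x\in B_4$, in some direction $n(x)$. Then every field $Z\in L^1(B_5)$ with $L_AZ=H$ belongs to $L^2(B_2)$.*

*Proof.* Let $\psi$ be admissible for $B_4$, and let $x\in B_4$. If $\bar A$ is the laminate that approximates $A$ in $B_r(x)$, then
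$$|\psi^A-\psi(x)^{\bar A}|\le C(|A-\bar A|+r)\quad\text{in }B_r(x).$$
So $(A^T,\psi^A/C)$ is laminar at $x$ with the Dini function $C(\omega(r)+r)$. Lemma 1 and Proposition 5 give $|S_{A^T}\psi^A|\le C_\Lambda$ almost everywhere in $B_4$. By (6),
$$[S_AF]_{B_4}\le C_\Lambda\|F\|_1\quad\text{for all }F\in L^2\text{ vanishing outside }B_4 .$$

The mollifications $Z^\varepsilon$ of $Z$ are fields. The functions $F^\varepsilon=1_{B_4}(L_AZ^\varepsilon-H)$ lie in $L^2$ and tend to $0$ in $L^1$. Therefore $W^\varepsilon=Z^\varepsilon-S_AF^\varepsilon$ is a field in $L^2(B_4)$ with
$$L_AW^\varepsilon=H,\qquad[W^\varepsilon-Z]_{B_4}\to0.$$
By Lemma 2, $W^\varepsilon$ is bounded in $L^2(B_2)$. It converges to $Z$ in distributions, so $Z\in L^2(B_2)$. ∎

## 5. The interfaces

**Lemma 7.** *Let $B=B_{5R}(x_0)\subset\mathcal D$ with $\varrho(10R)\le1/8$. There is a unit vector field $n$ on $B$, normal to the interfaces, with $|n(x)-n(y)|\le C\varrho(|x-y|)$. If $|H|\le1$ in $B$, then for $x\in B_{4R}(x_0)$ and $r\le R$ the pair $(A,H)$ is $\delta$-laminar in $B_r(x)$ in direction $n(x)$, with*
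$$\delta=\omega_A(r)+\omega_H(r)+CM\varrho(r).$$
*Here $C=C(d,\nu)$.*

*Proof.* Call $U_i$ and $\mathbb R^d\setminus\overline{U_i}$ the *sides* of $\Gamma_i$. Let $O$ be a side, and let $v$ be the unit normal at $x\in\Gamma_i$ pointing into $O$. The graph condition gives
$$|z-x|<s\le R_0,\quad(z-x)\cdot v>s\varrho_0(s)\quad\Longrightarrow\quad z\in O. \tag{10}$$

*Nearby normals are close.* Any two interfaces $\Gamma_i,\Gamma_j$, possibly equal, have disjoint sides $O,O'$. Let $v,v'$ be the normals pointing into these sides at $x\in\Gamma_i$ and $y\in\Gamma_j$. Put $w=v+v'$ and $r=|x-y|$. We claim that
$$|w|\le4\big(r/s+\varrho_0(s)\big)\quad\text{for all }0<s\le R_0 .$$
This is clear if $w=0$ or $r\ge s/2$. Otherwise the point $z=x+sw/(2|w|)$ lies in $B_s(x)\cap B_s(y)$. Since $w\cdot v=w\cdot v'=|w|^2/2$, both $(z-x)\cdot v$ and $(z-y)\cdot v'$ are at least $s|w|/4-r$. As $z\notin O\cap O'$, the claim follows from (10).

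So, up to sign, the normals at any two interface points $x,y\in B$ differ by at most $4\varrho(|x-y|)\le1/2$.

*The field $n$.* If no interface meets $B$, take $n$ constant. Otherwise fix one normal $n_0$, and orient all the normals in $B$ so that $|n-n_0|\le1/2$. Then $|n(x)+n(y)|\ge1$, and hence $|n(x)-n(y)|\le4\varrho(|x-y|)$.

Write $n/(n\cdot n_0)=n_0+\tau$ with $\tau\in n_0^\perp$. Extend each coordinate $\tau_k$ of $\tau$ in $n_0^\perp$ by McShane's formula
$$\tau_k(x)=\inf_y\big(\tau_k(y)+C\varrho(|x-y|)\big),$$
where $y$ runs over the interface points in $B$. Since $\varrho$ is subadditive, the extension has modulus $C\varrho$. Put $n=(n_0+\tau)/|n_0+\tau|$.

*Laminarity.* The definition of $\varrho$ gives $\varrho(t)\ge t/R_0$, and $\varrho(t)\ge\min\{1,\varrho_0(t)\}$ for $t\le R_0$. So for $r\le R$ we have $2r\le R_0$ and $\varrho_0(2r)\le\varrho(2r)\le2\varrho(r)$.

If $\Gamma_i$ misses $B_r(x)$, this ball lies in one side of $\Gamma_i$. Otherwise pick $y\in\Gamma_i\cap B_r(x)$. Apply (10) at $y$ with $s=2r$, and use $|n(x)-n(y)|\le C\varrho(r)$. This shows that each of the two sets
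$$\{z\in B_r(x):\ \pm(z-y)\cdot n(x)>Cr\varrho(r)\}$$
lies in one side of $\Gamma_i$.

Thus, outside at most $M-1$ slabs orthogonal to $n(x)$, the phase containing $z\in B_r(x)$ is determined by $z\cdot n(x)$. The slabs fill a fraction at most $CM\varrho(r)$ of the ball. Let $(\bar A,\bar H)$ equal the piecewise means $(\hat A,\hat H)$ outside the slabs, and $(\mathrm{Id},0)$ for all remaining values of $z\cdot n(x)$. This pair has the required properties. ∎

## 6. Proof of the Theorem

**Part (c).** The case $\mathcal N=0$ is trivial. Dividing $u,p,H$ and $\omega_H$ by $\mathcal N$, we may assume $\mathcal N=1$. Let $Z=(Du,\ A\,Du+pI-f,\ p)$ and take $n$ from Lemma 7, so that $V(x)=\Pi_{n(x)}Z(x)$.

Compose $Z,A,H,n$ with $x\mapsto x_0+Rx$. Then $\|Z\|_{L^1(B_5)}\le C$. By Lemma 7, $(A,H)$ is $\omega$-laminar at every $x\in B_4$ in direction $n(x)$, where
$$\omega(t)=(\omega_A+\omega_H+CM\varrho)(Rt).$$
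The corresponding function $\mu$ satisfies $\mu(r)\le C\Phi(Rr)$.

By Corollary 6, $Z\in L^2(B_2)$. So Proposition 5 applies at every Lebesgue point of $Z$ in $B_1$, and gives $|Z|\le C$ at these points.

Let $x\ne y$ be two such points, and put $r=|x-y|$. If $r>1/2$, the remaining estimates follow from $|Z|\le C$. If $r\le1/2$, then $|n(x)-n(y)|\le C\omega(r)\le C\mu(r)$ and $\mu(2r)\le2\mu(r)$. Use (4) and Proposition 5 on the ball $B'=B_r(y)\subset B_{2r}(x)$:
$$|V(x)-V(y)|\le C\Big([\Pi_{n(x)}Z-V(x)]_{B'}+[\Pi_{n(y)}Z-V(y)]_{B'}+|n(x)-n(y)|\,[Z]_{B'}\Big)\le C\mu(r).$$
Finally, apply (2) to $Z(x)-Z(y)$, with coefficient $A(x)$ and direction $n(x)$:
$$|Z(x)-Z(y)|\le C\big(|H(x)-H(y)|+|A(x)-A(y)|+|V(x)-V(y)|+|n(x)-n(y)|\big).$$
Scaling back gives (c).

**Part (a).** Local boundedness follows from (c). Since $\Phi(r)\to0$, it remains to show that $F=A$ and $F=H$ are uniformly continuous on $\mathcal D_i$ near any given $x_0\in\overline{\mathcal D_i}\cap\mathcal D$.

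The interfaces are disjoint closed sets. So in a small ball about $x_0$, the phase $\mathcal D_i$ is either the whole ball or one side of a $C^1$ graph. Hence $|\mathcal D_i\cap B_r(x)|\ge cr^d$ for all $x\in\mathcal D_i$ near $x_0$ and all small $r$.

If $x,y$ are such points and $|x-y|\le r$, the means of $F$ over $\mathcal D_i\cap B_r(y)$ and $\mathcal D_i\cap B_{2r}(x)$ therefore differ by at most $C\omega_F(2r)$. Summing over dyadic radii gives
$$|F(x)-F(y)|\le C\int_0^{4|x-y|}\omega_F(t)\frac{dt}t \tag{11}$$
for Lebesgue points $x,y\in\mathcal D_i$ near $x_0$. This proves (a).

**Part (b).** Taking $s=R_0r^{1-\gamma_0}$ in the definition of $\varrho$ gives $\varrho(r)\le(R_0^{-1}+K)r^{\gamma_0}$ for $r\le1$. Choose $\gamma\in(\gamma_0,1)$. Then $\Phi(r)=O(r^{\gamma_0})$, and the right side of (11) is $O(|x-y|^{\gamma_0})$. By (c), $(Du,p)$ is $C^{\gamma_0}$ on $\overline{\mathcal D_i}$ near each point of $\overline{\mathcal D_i}\cap\mathcal D$. Compactness of $\overline{\mathcal D_i}\cap\overline{\mathcal D'}$ completes the proof. ∎

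**Remark.** The proof of (c) uses only that the open sets $U_i$ are pairwise nested or disjoint. It therefore applies to touching interfaces without any approximation.
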